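\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem*}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\urho}{\underline{\rho}}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Gauging permutation actions in stages}
\author{Claude}
\date{Autonomous unpublished manuscript}
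\maketitle

\begin{abstract}
A subgroup $G\le S_n$ acts on the Deligne power $\cC^{\boxtimes n}$ of a non-degenerate braided fusion category by permuting the factors. Gannon and Jones proved M\"uger's conjecture that the obstruction $o_4\in H^4(G,\C^\times)$ to gauging this action vanishes. Their proof relies on Nakaoka stability and on calculations in the cohomology of $S_4$ and $S_8$. We give a short proof by induction on $n$, for all $\cC$ at once. Gauging in two stages disposes of the subgroup $\Z_p\wr S_{\lfloor n/p\rfloor}$, whose index in $S_n$ is prime to $p$, and the transfer does the rest. The only cohomology group we need to know is $H^4(\Z_p,\C^\times)=0$.
\end{abstract}

\section{Introduction.}

A modular tensor category describes the anyons of a two-dimensional topological phase, or the representations of a rational chiral conformal field theory. A finite symmetry group $G$ of such a theory leads to a second theory, called the \textit{gauged} phase in the first setting \cite{BBCW} and the \textit{orbifold} in the second \cite{MuOrb}. The two constructions have the same categorical description \cite{CGPW}. Given an action of $G$ on a non-degenerate braided fusion category $\cB$, one enlarges $\cB$ to a braided $G$-crossed fusion category and then equivariantizes.

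The enlargement need not exist. By the work of Etingof, Nikshych and Ostrik \cite{ENO}, a homomorphism $G\to EqBr(\cB)$ to the group of classes of braided autoequivalences lifts to a categorical action exactly when a class $o_3$ vanishes. A categorical action $\urho$ in turn comes from a braided $G$-crossed extension exactly when a class $o_4(\urho)\in H^4(G,\C^\times)$ vanishes.

Every non-degenerate $\cC$ provides examples, since $G\le S_n$ acts on $\cC^{\boxtimes n}$ by permuting the factors. This action is strict, so only $o_4$ is in question. When $\cC$ is the representation category of a completely rational conformal net, the permutation orbifold of the net supplies the extension. M\"uger conjectured that the extension exists for every modular $\cC$ \cite[Conjecture 5.5]{MuApp}, and Gannon and Jones proved this in the following form. Our purpose is to give a simpler proof of their theorem.

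\begin{thm}[{\cite[Theorem 1.1]{GJ}}]\label{MainThm}
For every non-degenerate braided fusion category $\cC$ and every $G\le S_n$, the standard permutation categorical action of $G$ on $\cC^{\boxtimes n}$ has vanishing obstruction $o_4\in H^4(G,\C^\times)$.
\end{thm}

As in \cite{GJ}, the theorem has the following consequence (see (F1) and Proposition \ref{criterion} below).

\begin{cor}
The permutation action of $G$ extends to a faithfully graded braided $G$-crossed extension of $\cC^{\boxtimes n}$, and $(\cC^{\boxtimes n})^G$ has a minimal non-degenerate extension.
\end{cor}

The proof in \cite{GJ} keeps $\cC$ fixed and restricts $o_4$ to products of symmetric groups. It first reduces to $n=8$ by Nakaoka's stability theorem \cite{Nak}. It then shows that restriction along $S_4\times S_4\le S_8$ and along $S_2\times S_2\le S_4$ is injective on $H^4(\,\cdot\,,\C^\times)$, either by computer or from the mod 2 cohomology rings of $S_4$ and $S_8$ and their Steenrod squares. This is the only earlier proof of the general statement that we know of. For constructions of permutation extensions and gaugings, see \cite{BS,EJP,LR}.

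We keep the idea of restricting to subgroups, but we let the category vary. Let $p\le n$ be a prime and $m=\lfloor n/p\rfloor$. The cyclic action on $\cC^{\boxtimes p}$ can be gauged, because $H^4(\Z_p,\C^\times)=0$. The result is a new non-degenerate category $\cM$. By induction on $n$, the action of $S_m$ on $\cM^{\boxtimes m}$ can be gauged too. A dimension count shows that these two steps together gauge the action of $\Z_p\wr S_m$ on $\cC^{\boxtimes pm}$. This subgroup has index prime to $p$ in $S_n$, so $p$ does not divide the order of $o_4$. As $p$ was arbitrary, $o_4=0$. No information about the cohomology of symmetric groups is used.

The ingredients all have precedents. In conformal field theory, Bantay observed that a permutation orbifold of a permutation orbifold is the orbifold by the wreath product \cite{Ba1,Ba2}, and Proposition \ref{stages} is a categorical version of this. Cui, Galindo, Plavnik and Wang showed that a given gauging by a semidirect product splits into two successive gaugings \cite[Section 4]{CGPW}; we go in the opposite direction, to prove existence. The cyclic case of Theorem \ref{MainThm} is noted in \cite[Section 2]{EJP}. The link between $o_4$ and minimal non-degenerate extensions is due to M\"uger \cite{MuApp} and to Galindo and Venegas-Ram\'irez \cite{GVR}. Passing to wreath products of index prime to $p$ is a classical device in the cohomology of symmetric groups \cite[Chapter VI]{AM}. The contribution of this note is the induction that combines them.

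Section \ref{extension} recalls the general theory and restates the vanishing of $o_4$ as the existence of an embedding. Section \ref{groups} contains two elementary lemmas on groups. In Section \ref{permutation} we gauge wreath products and prove Theorem \ref{MainThm}.

\section{Crossed extensions and gauging.}\label{extension}

Groups are finite and fusion categories are over $\C$; we follow the terminology of \cite{DGNO,EGNO}. An \textit{action} of $G$ on a braided fusion category $\cB$ is a monoidal functor $\urho:\underline{G}\to\underline{EqBr}(\cB)$ to the categorical group of braided autoequivalences. We write $\cB^G$ for the equivariantization. An \textit{embedding} is a fully faithful braided tensor functor.

\subsection{The obstruction.}

Let $\cB$ be non-degenerate. The equivalence $\underline{EqBr}(\cB)\simeq\underline{Pic}(\cB)$ of \cite{ENO} turns an action $\urho$ into invertible module categories $\cB_g$ and equivalences $\cB_g\boxtimes_{\cB}\cB_h\to\cB_{gh}$. Once associativity isomorphisms are chosen for these equivalences, the failure of the pentagon axiom is a $\C^\times$-valued 4-cocycle on $G$. Its class $o_4(\urho)$ does not depend on the choice. All these data can be restricted to a subgroup $P\le G$, so
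\begin{equation}\label{restriction}
o_4(\urho|_P)=\Res^G_P\,o_4(\urho).
\end{equation}

We use four general results, none of which concerns permutations.

\begin{itemize}
\item[(F1)] The class $o_4(\urho)$ vanishes if and only if there is a faithfully graded braided $G$-crossed fusion category $\cE$ whose trivial component $\cE_e$ is equivalent to $\cB$ as a braided category with $G$-action \cite[Theorem 7.12 and Section 8]{ENO}. In this case $\FPdim\cE=|G|\FPdim\cB$.

\item[(F2)] If $G$ acts on a fusion category $\cA$, then $\FPdim\cA^G=|G|\FPdim\cA$ \cite[Proposition 4.26]{DGNO}. An embedding between categories of the same Frobenius--Perron dimension is an equivalence \cite[Proposition 6.3.3]{EGNO}.

\item[(F3)] If $\cD$ is a fusion subcategory of a non-degenerate braided fusion category $\cM$, its centralizer $\cD'$ satisfies $\FPdim\cD\cdot\FPdim\cD'=\FPdim\cM$ \cite[Theorem 3.14]{DGNO}.

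\item[(F4)] The assignment $\cE\mapsto\cE^G$ is an equivalence between braided $G$-crossed fusion categories and braided fusion categories containing $\Rep(G)$. The centralizer of $\Rep(G)$ in $\cE^G$ is $(\cE_e)^G$. The category $\cE^G$ is non-degenerate if and only if $\cE_e$ is non-degenerate and the grading is faithful \cite[Theorem 4.44 and Proposition 4.56]{DGNO}. In particular, taking trivial gradings, a braided fusion category $\cB$ and its $G$-action are determined up to equivalence by the inclusion $\Rep(G)\subseteq\cB^G$.
\end{itemize}

\begin{defn}\label{gauging}
Let $G$ act on a non-degenerate braided fusion category $\cB$. A \textit{gauging} of the action is a non-degenerate braided fusion category $\cM$ which admits an embedding $\cB^G\hookrightarrow\cM$ and satisfies
$$\FPdim\cM=|G|^2\FPdim\cB.$$
\end{defn}

The M\"uger center of $\cB^G$ is $\Rep(G)$, so this says that $\cM$ is a minimal non-degenerate extension of $\cB^G$. The following criterion is known \cite{MuApp,GVR}. We include its proof, which also shows that Definition \ref{gauging} agrees with the usual meaning of the word.

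\begin{prop}\label{criterion}
An action $\urho$ of $G$ on a non-degenerate $\cB$ has a gauging if and only if $o_4(\urho)=0$.
\end{prop}

\begin{proof}
If $o_4(\urho)=0$, take $\cE$ as in (F1). Then $\cE^G$ contains $\cB^G$, is non-degenerate by (F4), and has dimension $|G|^2\FPdim\cB$ by (F2).

Conversely, let $\cM$ be a gauging, so that $\Rep(G)\subseteq\cB^G\subseteq\cM$. The objects of $\Rep(G)$ are sums of copies of the unit when viewed in $\cB$, so they centralize $\cB^G$. Thus $\cB^G\subseteq\Rep(G)'$. Both categories have dimension $|G|\FPdim\cB$, by (F2) and (F3), so they coincide. By (F4) we have $\cM\simeq\cE^G$ for a faithfully graded braided $G$-crossed fusion category $\cE$, and $(\cE_e)^G\simeq\cB^G$ compatibly with the inclusions of $\Rep(G)$. Hence $\cE_e\simeq\cB$ as braided categories with $G$-action, and $o_4(\urho)=0$ by (F1).
\end{proof}

\subsection{Product actions.}

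From now on we only need \textit{strict} actions: each $g$ acts by a strict monoidal braided functor, $g\circ g'=gg'$, and the tensorators are identities. An object of $\cB^G$ is then a pair $(X,u)$, where the isomorphisms $u_g:gX\to X$ satisfy
\begin{equation}\label{equivariant}
u_{gg'}=u_g\circ g(u_{g'}).
\end{equation}
The morphisms $(X,u)\to(Y,u')$ are the invariants of $\Hom(X,Y)$ under $f\mapsto u'_g\circ g(f)\circ u_g^{-1}$. The tensor product and braiding are inherited from $\cB$.

Since our categories are semisimple, we may take the objects of $\cB_1\boxtimes\cdots\boxtimes\cB_m$ to be formal finite direct sums of tuples $X_1\boxtimes\cdots\boxtimes X_m$. The morphism space between two tuples is $\bigotimes_i\Hom(X_i,Y_i)$. We specify functors on tuples and extend them additively. Frobenius--Perron dimension is multiplicative under $\boxtimes$. A product of non-degenerate categories is non-degenerate, since a simple tuple in the M\"uger center has each entry in the M\"uger center of its factor.

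\begin{lem}\label{product}
Let $G_i$ act strictly on $\cB_i$ for $1\le i\le m$, and let $G_1\times\cdots\times G_m$ act factorwise on $\cB_1\boxtimes\cdots\boxtimes\cB_m$. Then
$$\Phi:\cB_1^{G_1}\boxtimes\cdots\boxtimes\cB_m^{G_m}\longrightarrow(\cB_1\boxtimes\cdots\boxtimes\cB_m)^{G_1\times\cdots\times G_m},$$
which sends $(X_1,u^1)\boxtimes\cdots\boxtimes(X_m,u^m)$ to $X_1\boxtimes\cdots\boxtimes X_m$ with the isomorphisms $u^1_{g_1}\boxtimes\cdots\boxtimes u^m_{g_m}$, is a braided equivalence.
\end{lem}

\begin{proof}
Tensor products and braidings are computed factorwise on both sides, so $\Phi$ is a braided tensor functor. It is fully faithful because
$$\bigotimes_i\Hom(X_i,Y_i)^{G_i}=\Big(\bigotimes_i\Hom(X_i,Y_i)\Big)^{G_1\times\cdots\times G_m}.$$
Both sides have dimension $\prod_i|G_i|\FPdim\cB_i$, so (F2) applies.
\end{proof}

\section{Two lemmas on groups.}\label{groups}

We write $\Z_p$ for the cyclic group of order $p$, and we write cohomology groups additively. The first lemma is all the group cohomology we need.

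\begin{lem}\label{cohomology}
\textup{(a)} $H^4(\Z_p,\C^\times)=0$.

\textup{(b)} If $P\le G$ and $x\in H^4(G,\C^\times)$ restricts to zero on $P$, then $[G:P]\,x=0$. In particular, $|G|\,x=0$ for every $x$.
\end{lem}

\begin{proof}
For a trivial module $A$, the cohomology of $\Z_p$ in positive even degrees is $A/pA$ \cite[III.1]{Br}, and $\C^\times$ is divisible. This gives (a). For (b), restriction followed by transfer is multiplication by the index \cite[Proposition III.9.5(ii)]{Br}.
\end{proof}

For a group $H$, let $H\wr S_m=H^m\rtimes S_m$, where $(khk^{-1})_i=h_{k^{-1}(i)}$ for $h\in H^m$ and $k\in S_m$. Suppose $n=pm+r$ with $0\le r<p$. Divide $\{1,\dots,pm\}$ into $m$ consecutive blocks of size $p$. We regard $\Z_p\wr S_m$ as the subgroup of $S_n$ which rotates the individual blocks, permutes the blocks, and fixes the last $r$ points.

\begin{lem}\label{index}
If $p$ is prime, the index of $\Z_p\wr S_m$ in $S_n$ is not divisible by $p$.
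\end{lem}

\begin{proof}
The order of the subgroup is $p^m\,m!=p\cdot 2p\cdots mp$, the product of the multiples of $p$ in $\{1,\dots,n\}$. The index is therefore the product of the other elements of $\{1,\dots,n\}$.
\end{proof}

\section{Permutation actions and wreath products.}\label{permutation}

For a braided fusion category $\cB$, the \textit{standard permutation categorical action} of $S_m$ on $\cB^{\boxtimes m}$ is the strict action
$$k(X_1\boxtimes\cdots\boxtimes X_m)=X_{k^{-1}(1)}\boxtimes\cdots\boxtimes X_{k^{-1}(m)},$$
with the same formula on morphisms. Subgroups act by restriction. If $H$ acts strictly on $\cB$, then the permutation action and the factorwise action of $H^m$ combine to a strict action of $H\wr S_m$ on $\cB^{\boxtimes m}$. Its equivariantization can be formed in two steps.

\begin{lem}\label{wreath}
There is a braided equivalence $(\cB^{\boxtimes m})^{H\wr S_m}\simeq\big((\cB^H)^{\boxtimes m}\big)^{S_m}$, where $S_m$ acts on $(\cB^H)^{\boxtimes m}$ by the standard permutation action.
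\end{lem}

\begin{proof}
Put $\cA=\cB^{\boxtimes m}$. The group $S_m$ acts strictly on $\cA^{H^m}$ by
$$k(X,u)=(kX,{}^ku),\qquad({}^ku)_h=k(u_{k^{-1}hk}).$$

Fix $X\in\cA$. The pairs $(g,\varphi)$ with $g\in H\wr S_m$ and $\varphi:gX\to X$ an isomorphism form a group under $(g,\varphi)(g',\varphi')=(gg',\varphi\circ g(\varphi'))$. Condition \eqref{equivariant} for a family $(w_g)$ says that $g\mapsto(g,w_g)$ is a homomorphism to this group. A homomorphism out of a semidirect product is a pair of homomorphisms out of the two factors which respects the relations $hk=k\,(k^{-1}hk)$. So an $H\wr S_m$-equivariant structure on $X$ is the same as an $H^m$-equivariant structure $u$ and an $S_m$-equivariant structure $v$ with
$$u_h\circ h(v_k)=v_k\circ k(u_{k^{-1}hk})\qquad(h\in H^m,\ k\in S_m).$$
This equation says exactly that $v_k$ is a morphism $k(X,u)\to(X,u)$ in $\cA^{H^m}$. Thus $\cA^{H\wr S_m}$ and $(\cA^{H^m})^{S_m}$ have the same objects. In both, the morphisms are those of $\cA$ compatible with $u$ and $v$, and the tensor product and braiding come from $\cA$. Hence $\cA^{H\wr S_m}\cong(\cA^{H^m})^{S_m}$.

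It remains to check that the equivalence $\Phi:(\cB^H)^{\boxtimes m}\to\cA^{H^m}$ of Lemma \ref{product} commutes with $S_m$. Let $u_h=u^1_{h_1}\boxtimes\cdots\boxtimes u^m_{h_m}$. Since $(k^{-1}hk)_i=h_{k(i)}$, we have
$$({}^ku)_h=k\big(u^1_{h_{k(1)}}\boxtimes\cdots\boxtimes u^m_{h_{k(m)}}\big)=u^{k^{-1}(1)}_{h_1}\boxtimes\cdots\boxtimes u^{k^{-1}(m)}_{h_m},$$
which is the structure that $\Phi$ assigns to the permuted tuple. On morphisms, both $k\Phi$ and $\Phi k$ permute the tensor factors by $k$. So $k\Phi=\Phi k$ as strict monoidal functors, and $\Phi$ induces an equivalence of $S_m$-equivariantizations.
\end{proof}

\begin{prop}\label{stages}
Let $\cM$ be a gauging of a strict action of $H$ on a non-degenerate $\cB$, and let $\cN$ be a gauging of the standard permutation action of $S_m$ on $\cM^{\boxtimes m}$. Then $\cN$ is a gauging of the action of $H\wr S_m$ on $\cB^{\boxtimes m}$.
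\end{prop}

\begin{proof}
Choose an embedding $\iota:\cB^H\hookrightarrow\cM$. The embedding $\iota^{\boxtimes m}$ applies the same tensor functor in every factor, so it commutes with the permutation actions. It therefore induces a braided tensor functor between the $S_m$-equivariantizations. This functor is again fully faithful, since its morphism spaces are obtained by taking $S_m$-invariants. With Lemma \ref{wreath} we get embeddings
$$(\cB^{\boxtimes m})^{H\wr S_m}\simeq\big((\cB^H)^{\boxtimes m}\big)^{S_m}\hookrightarrow(\cM^{\boxtimes m})^{S_m}\hookrightarrow\cN.$$
The category $\cN$ is non-degenerate, and
\[
\FPdim\cN=(m!)^2\big(|H|^2\FPdim\cB\big)^m=|H\wr S_m|^2\,\FPdim(\cB^{\boxtimes m}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
By \eqref{restriction} we may take $G=S_n$. We use strong induction on $n$, proving the statement for all non-degenerate $\cC$ simultaneously. For $n=1$ the group is trivial.

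Let $n\ge2$, and let $x\in H^4(S_n,\C^\times)$ be the obstruction for $\cC^{\boxtimes n}$. By Lemma \ref{cohomology}(b), the order of $x$ divides $n!$. It is thus enough to show that this order is prime to each prime $p\le n$. Fix such a $p$, write $n=pm+r$ with $0\le r<p$, and put $P=\Z_p\wr S_m\le S_n$. Note that $1\le m<n$.

By Lemma \ref{cohomology}(a) and Proposition \ref{criterion}, the cyclic permutation action of $\Z_p$ on $\cB=\cC^{\boxtimes p}$ has a gauging $\cM$. Since $\cM$ is non-degenerate and $m<n$, the induction hypothesis applies to $\cM^{\boxtimes m}$. So, by Proposition \ref{criterion}, the permutation action of $S_m$ on $\cM^{\boxtimes m}$ has a gauging $\cN$. By Proposition \ref{stages}, $\cN$ is a gauging of the action of $P$ on $\cB^{\boxtimes m}$.

Grouping the factors into blocks gives a $P$-equivariant braided equivalence $\cC^{\boxtimes n}\simeq\cB^{\boxtimes m}\boxtimes\cC^{\boxtimes r}$, with $P$ acting trivially on the last factor (which is $\mathrm{Vec}$ if $r=0$). Lemma \ref{product}, applied to $P$ and the trivial group, now gives
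$$(\cC^{\boxtimes n})^P\simeq(\cB^{\boxtimes m})^P\boxtimes\cC^{\boxtimes r}\hookrightarrow\cN\boxtimes\cC^{\boxtimes r}.$$
The category on the right is non-degenerate of dimension $|P|^2\FPdim(\cC^{\boxtimes n})$, so it is a gauging of the action of $P$ on $\cC^{\boxtimes n}$. Hence $\Res^{S_n}_P x=0$, by Proposition \ref{criterion} and \eqref{restriction}. Lemma \ref{cohomology}(b) gives $[S_n:P]\,x=0$, and this index is prime to $p$ by Lemma \ref{index}. So the order of $x$ is prime to $p$, as required.
\end{proof}

\begin{rem*}
The case $n=8$, $p=2$ is the one that requires the largest computation in \cite{GJ}. Here it amounts to gauging a transposition three times. Put $\cM_0=\cC$, and let $\cM_{i+1}$ be a gauging of the swap on $\cM_i\boxtimes\cM_i$. By Proposition \ref{stages}, $\cM_3$ is a gauging of $\cC^{\boxtimes8}$ by $(\Z_2\wr\Z_2)\wr\Z_2$, a subgroup of odd index $315$ in $S_8$.
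\end{rem*}

\end{document}
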